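\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cU}{\mathscr U}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}
\numberwithin{equation}{section}

\title[Intermingled basins]{An elementary construction of many intermingled basins in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonatti and Potrie proved that, for every $k\ge 2$, some partially hyperbolic diffeomorphism of $\TT^3$ has exactly $k$ physical measures, all with intermingled basins. We give a short proof of their theorem. The diffeomorphism is defined by a formula, and its basins are studied through a single invariant annulus, without Pesin theory or the structure theory of mostly contracting systems.
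\end{abstract}

\maketitle

\section{Introduction}

Kan \cite{Kan} discovered a diffeomorphism of $\TT^2\times[0,1]$ with two attractors whose basins both meet every open set in positive volume. Its attractors are the two boundary tori. Stacking copies of the example does not produce three intermingled basins, because no orbit can cross an invariant torus. The work of Ures and V\'asquez \cite{UV} shows that such tori cannot be avoided for strongly partially hyperbolic diffeomorphisms of $\TT^3$ with compact center leaves.

Any finite number of basins can be intermingled for diffeomorphisms in dimension at least $4$ \cite{MW,DVY}, and there are non-invertible examples with more than two basins in dimension $3$ \cite{FH,FHS}. For diffeomorphisms of $\TT^3$ the problem was solved by Bonatti and Potrie \cite{BP}. They stack Kan's examples, open a hole in each invariant torus by a DA deformation, and push orbits slightly through the holes. Their proof, the only one we know of, needs a pattern of connections among five fixed points in each torus and an induction on half stable manifolds. It concludes with the skeleton theorem of \cite{DVY}, which rests on Pesin theory and on \cite{BV}.

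We keep their idea of passing through DA holes, but we make the push large, so that one unstable segment is sent onto all the tori at once. The connections and the induction are then no longer needed. The statements about the basins follow directly from Birkhoff's theorem, Fatou's lemma and Lebesgue's density theorem.

\section{Precise statement of the result}

\subsection{Definitions} We follow the terminology of \cite{BP}. Let $f$ be a diffeomorphism of a closed manifold $M$.

\subsubsection{Partial hyperbolicity}
An invariant bundle $E$ over a compact invariant set is \emph{uniformly contracted} if $\|Df^n|_E\|<\frac12$ for some $n\ge1$, and \emph{uniformly expanded} if the same holds for $f^{-1}$. An invariant bundle $E'$ \emph{dominates} $E$ if $\|Df^n|_{E(z)}\|\,\|Df^{-n}|_{E'(f^nz)}\|<\frac12$ for some $n\geq 1$ and all $z$.

We call $f$ \emph{partially hyperbolic} with splitting $TM=E^{cs}\oplus E^u$ when $E^u$ is uniformly expanded and dominates $E^{cs}$. A compact invariant set is \emph{strongly partially hyperbolic} when it carries an invariant splitting $E^s\oplus E^c\oplus E^u$ in which $E^s\neq0$ is uniformly contracted and dominated by $E^c\oplus E^u$, while $E^u\ne0$ is uniformly expanded and dominates $E^s\oplus E^c$.

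The bundle $E^u$ is tangent to the \emph{unstable foliation}. A compact invariant union of unstable leaves is \emph{mostly contracting} if each of its unstable disks contains a positive measure set of points $z$ with
\begin{equation}\label{eq:mc}
\limsup_{n\to\infty}\tfrac1n\log\|Df^n|_{E^{cs}(z)}\|<0 .
\end{equation}

\subsubsection{SRB measures and intermingled basins}
The \emph{basin} $B(\mu)$ of an invariant probability $\mu$ consists of the points $z$ for which $\frac1n\sum_{i<n}\delta_{f^iz}\to\mu$ weakly. An ergodic measure is \emph{SRB} (or \emph{physical}) if its basin has positive volume. Basins are \emph{intermingled} if an open set which meets one of them in positive volume meets all of them in positive volume.

A \emph{Gibbs-u-state} is an invariant probability with absolutely continuous conditional measures on unstable leaves. A compact invariant set is a \emph{minimal Milnor attractor} \cite{Mi} if it contains $\omega(z)$ for a positive volume set of points $z$, and no smaller compact invariant set does.

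\subsection{Statement}

\begin{teo}[Bonatti--Potrie]\label{main}
Let $k\ge2$. There is a $C^\infty$ diffeomorphism $f$ of $\TT^3$, partially hyperbolic with splitting $E^{cs}\oplus E^u$, which has exactly $k$ SRB measures $\mu_1,\dots,\mu_k$, and for which:
\begin{itemize}
\item[(i)] Lebesgue almost every point lies in one of the basins $B(\mu_j)$;
\item[(ii)] every nonempty open set meets every $B(\mu_j)$ in positive volume, so the basins are intermingled;
\item[(iii)] the supports $\Lambda_j$ of the $\mu_j$ are pairwise disjoint, strongly partially hyperbolic and mostly contracting; each $\mu_j$ is a Gibbs-u-state and each $\Lambda_j$ is a minimal Milnor attractor.
\end{itemize}
\end{teo}

\begin{obs}
This is the whole of the main theorem of \cite{BP}. That paper goes on to describe variants of its example (with countably many basins, or volume hyperbolic and topologically mixing). We do not treat those variants.
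\end{obs}

\section{Tools and outline of the construction}

We use two facts about a hyperbolic automorphism of $\TT^2$: its powers are ergodic, and its eigendirections have irrational slope. The following standard result is used only at the very end, for item (iii). It plays no part in the study of the basins.

\begin{prop}[{\cite[Section 11.2]{BDV}}]\label{gibbs}
For a $C^2$ partially hyperbolic diffeomorphism with splitting $TM=E^{cs}\oplus E^u$, every SRB measure is a Gibbs-u-state, and the support of a Gibbs-u-state is a union of unstable leaves.
\end{prop}

The example is a composition $f=G^N\circ V$ on $\TT^2\times(\RR/k\ZZ)$. We call the last coordinate the \emph{height}.
\begin{itemize}
\item The horizontal map $G$ preserves heights. It is a DA map at integer heights and a linear Anosov map halfway between them (Section \ref{s.G}).
\item The vertical map $V$ preserves the circles. Over the DA attractor it fixes the integer heights and contracts towards them on average, as in Kan's example. Over the hole it adds a staircase function to the height. The exponent $N$ is chosen last, to give partial hyperbolicity (Section \ref{s.V}).
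\end{itemize}
Every curve in the unstable cone has an iterate which crosses a certain annulus, near which $f$ is a product (Section \ref{s.annulus}). Further iterates approach one of finitely many straight segments. Each of these segments meets some basin, and those which run over the staircase meet all the basins. A semicontinuity lemma transfers this information back to the curve (Section \ref{s.basins}).

Besides the ideas of \cite{Kan,BP}, we borrow several standard devices. The DA map is Smale's \cite{Sm}. The monotone limit in Proposition \ref{measure} is the usual construction of an invariant graph, as in \cite{Ke}. A high power of a hyperbolic map is used to force domination in \cite{BC}, among other places. Lemma \ref{open} is the familiar estimate for a negative exponent (compare \cite[Lemma 2.2]{Kan}), and the density point argument in Section \ref{s.basins} is the one used for Kan's example in \cite[Section 11.1]{BDV} and \cite{FH}.

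\section{The horizontal map}\label{s.G}

In an orthonormal eigenbasis $e_u,e_s$, the matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ takes the form
$$A(u,s)=(\lambda u,s/\lambda),\qquad 2<\lambda<3 .$$
Let $\Gamma$ be the lattice $100\,\ZZ^2$ written in these coordinates. The $u$-coordinates of its points are dense in $\RR$. Let $\TT^2=\RR^2/\Gamma$, with normalised area $\nu$. For $r\le7$ we regard $Q_r=[-r,r]^2$ as a subset of $\TT^2$; note that $\nu(Q_7)<\frac12$. A \emph{stable line} is a set $x+\RR e_s\subset\TT^2$. We put $S^1=\RR/k\ZZ$ and $\TT^3=\TT^2\times S^1$, and write $e_t$ for the unit vector along $S^1$.

Choose an odd $C^\infty$ function $h:\RR\to\RR$ such that:
\begin{itemize}
\item[(H1)] $0<h'\le2$, and $h(s)=s/\lambda$ for $s\ge3$;
\item[(H2)] $h'(0)>1$, $h(s)>s$ for $0<s<1$, $h(1)=1$, and $h'(s)<1$ for $s\ge1$.
\end{itemize}
This is possible because $1<3/\lambda$. Choose a $C^\infty$ function $\chi:\RR\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. The function
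$$\psi(u,s)=\chi(u)\,\big(h(s)-s/\lambda\big)$$
is supported in $Q_3$. We view it as a function on $\TT^2$, or as a periodic function on $\RR^2$. For $0\le s\le 3$ both $h(s)$ and $s/\lambda$ lie in $[0,3/\lambda]$, so
\begin{equation}\label{eq:psi}
|\psi|\le3/\lambda .
\end{equation}
Define
$$G(x,t)=\big(Ax+\cos^2(\pi t)\,\psi(x)\,e_s,\ t\big).$$
We have $DG\,e_s=\alpha e_s$, where $\alpha(x,t)$ is a convex combination of $1/\lambda$ and $h'(s)$ if $x=(u,s)\in Q_3$, and equals $1/\lambda$ otherwise. Thus $0<\alpha\le2$. Since $\alpha>0$ and $\psi$ is bounded, the formula defines a diffeomorphism of $\RR^3$, which descends to a diffeomorphism of $\TT^3$.

At integer heights $G$ acts by the DA map $g(x)=Ax+\psi(x)e_s$, for which $0$ is a hyperbolic source. Let $H$, the \emph{hole}, be the open invariant set of points whose backward $g$-orbit converges to $0$. Let
$$\Omega=\TT^2\setminus H,\qquad D=[\tfrac12,1]\times[-1,1].$$

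\begin{lema}\label{DA}
The map $g$ has the following properties.
\begin{itemize}
\item[(a)] The interior of $D$ lies in $H$, and $g^n(D)\cap D=\emptyset$ for all $n\ge1$.
\item[(b)] $\|Dg\,e_s\|<1$ on $\Omega$.
\item[(c)] If $x,y$ lie on a stable line which does not contain $0$, then $d(g^nx,g^ny)\to0$.
\end{itemize}
\end{lema}

\begin{proof}
For $|u|\le2$, $|s|\le1$ and $n\ge1$ we have $g^{-n}(u,s)=(\lambda^{-n}u,h^{-n}(s))$. Hence $H\supset[-2,2]\times(-1,1)$. The same formula gives $g^{-n}(D)\cap D=\emptyset$, because $1/\lambda<\frac12$. This proves (a). If $\alpha(x,0)\ge1$, then $x=(u,s)\in Q_3$ with $\chi(u)\ne0$ and $h'(s)\ge1$. So $x\in[-2,2]\times(-1,1)$, which proves (b).

For (c), take an open set $U\supset\Omega$ with $\sup_U\|Dg\,e_s\|<1$. Its complement is a compact subset of $H$, so its backward iterates converge uniformly to $0$. They eventually miss the stable segment $I$ joining $x$ to $y$. Thus $g^n(I)\subset U$ for all large $n$, and the length of $g^n(I)$ tends to $0$.
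\end{proof}

The next proposition produces the SRB measure of $g$. The measure is classical, but a direct construction is short.

\begin{prop}\label{measure}
There is a $g$-invariant probability $\mu$, ergodic for every $g^N$ with $N\geq1$, with support $\Lambda\subset\Omega$ and with $\mu(Q_4)<\frac12$. On every segment parallel to $e_u$, almost every point $x$ satisfies:
\begin{itemize}
\item[$(*)$] $d(g^nx,\Lambda)\to0$, and $x$ is in the basin of $\mu$ for every $g^N$.
\end{itemize}
\end{prop}

\begin{proof}
Write $g(y+se_s)=Ay+\phi_y(s)e_s$, where $\phi_y(s)=s/\lambda+\psi(y+se_s)$. Each $\phi_y$ is increasing, and it maps $[-3,3]$ into itself by \eqref{eq:psi}. So the sequence
$$\phi_{A^{-1}y}\circ\dots\circ\phi_{A^{-n}y}(3)$$
is non-increasing and has a limit $\xi(y)\in[-3,3]$, with $\phi_y(\xi(y))=\xi(Ay)$. The Borel map $\sigma(y)=y+\xi(y)e_s$ therefore satisfies $g\circ\sigma=\sigma\circ A$. It follows that $\mu=\sigma_*\nu$ is invariant and ergodic for every $g^N$. Also $\mu(Q_4)\le\nu(Q_7)<\frac12$.

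Since $\sigma$ maps each stable line into itself, $\mu$ and $\nu$ agree on Borel unions of stable lines. In particular the stable line $L$ of $0$ has $\mu(L)=0$. No point of $H\setminus\{0\}$ is recurrent under $g^{-1}$, so $\mu(H)=0$ and $\Lambda\subset\Omega$.

Let $X$ be the Borel set of points of $\TT^2\setminus L$ satisfying $(*)$. Birkhoff's theorem gives $\mu(X)=1$. By Lemma \ref{DA}(c), $X$ is a union of stable lines, so $\nu(X)=1$. By Fubini's theorem, a union of stable lines of full area has full length in every segment parallel to $e_u$.
\end{proof}

\section{The vertical map and the example}\label{s.V}

Choose $C^\infty$ functions $a,b:\TT^2\to\RR$ such that:
\begin{itemize}
\item[(V1)] $|a|\le\frac12$, with $a=\frac12$ on $Q_3$ and $a=-\frac12$ outside $Q_4$;
\item[(V2)] the support of $b$ lies in the interior of $D$, and for each number $c\in\{0,\frac12,1,\dots,k-\frac12\}$ there is a nontrivial subinterval of $[\frac12,1]\times\{0\}$ on which $b\equiv c$.
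\end{itemize}
The function $b$ is the staircase. Define
$$V(x,t)=\Big(x,\ t+\frac{a(x)}{2\pi}\sin(2\pi t)+b(x)\Big),\qquad f=G^N\circ V .$$
These are diffeomorphisms of $\TT^3$, since $1+a(x)\cos(2\pi t)>0$.

Both $DG$ and $DV$ preserve the plane field $E^{cs}=\RR e_s\oplus\RR e_t$. On it, $DG$ has the matrix $\left(\begin{smallmatrix}\alpha&\beta\\0&1\end{smallmatrix}\right)$ with $0<\alpha\le2$ and $\beta$ bounded. Hence $\|DG^N|_{E^{cs}}\|=O(2^N)$. The map $V$ does not depend on $N$, and $\lambda>2$. Using also Lemma \ref{DA}(b), we can fix $N\geq1$ so large that, with $\ell=\lambda^N$:
\begin{itemize}
\item[(N1)] $\|Df|_{E^{cs}}\|\le\ell/2$ everywhere;
\item[(N2)] $\|Dg^Ne_s\|\le\frac14$ on $\Omega$.
\end{itemize}
This completes the definition of $f$. In the coordinates $u$ and $w=(s,t)$ of $\RR^3$ it has the form
$$f(u,w)=(\ell u,f_u(w)).$$
Since $Df$ is bounded, we can fix $K>0$ with $\|\partial_uf_u\|\le K\ell/2$.

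\begin{prop}\label{PH}
The diffeomorphism $f$ is partially hyperbolic with splitting $E^{cs}\oplus E^u$, where $E^u(z)$ is spanned by a vector $(1,v(z))$ with $\|v(z)\|\le K$.
\end{prop}

\begin{proof}
We have $Df(z)(1,v)=\ell\,(1,T_zv)$, where $T_zv=(\partial_uf_u+Df_u\,v)/\ell$. By (N1), $T_z$ is a $\frac12$-contraction of the disk $\|v\|\le K$ into itself. The contraction principle, applied to continuous maps from $\TT^3$ to this disk, gives a continuous $v$ with $v(fz)=T_zv(z)$. So $Df$ multiplies the vector field $(1,v)$ by $\ell$. The line field it spans is uniformly expanded, and it dominates $E^{cs}$ by (N1).
\end{proof}

For an integer height $j$ we have
\begin{equation}\label{eq:level}
f(x,j)=(g^Nx,j)\qquad\text{whenever } b(x)=0 .
\end{equation}
By Lemma \ref{DA}(a), $b$ vanishes near $\Lambda$. Hence the measures
$$\mu_j=\mu\times\delta_j,\qquad j=1,\dots,k,$$
are $f$-invariant and ergodic, with pairwise disjoint supports $\Lambda_j=\Lambda\times\{j\}$. Let $\rho=\log\|Df|_{E^{cs}}\|$, a continuous function on $\TT^3$.

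\begin{prop}\label{SPH}
Each $\Lambda_j$ is strongly partially hyperbolic, and $\int\rho\,d\mu_j<0$.
\end{prop}

\begin{proof}
Both $\sin(2\pi t)$ and the derivative of $\cos^2(\pi t)$ vanish at the integers. So at $(x,j)\in\Lambda_j$ the matrix of $Df|_{E^{cs}}$ is diagonal, with entries
$$\|Dg^N(x)e_s\|\le\tfrac14\qquad\text{and}\qquad 1+a(x)\ge\tfrac12 .$$
Together with Proposition \ref{PH}, this shows that $\RR e_s\oplus\RR e_t\oplus E^u$ is a strongly partially hyperbolic splitting over $\Lambda_j$. Moreover, by (V1),
\[
\int\rho\,d\mu_j=\int\log(1+a)\,d\mu\le\int a\,d\mu\le\mu(Q_4)-\tfrac12<0 .\qedhere
\]
\end{proof}

We shall work with the pairwise disjoint invariant Borel sets
$$B_j=\{z\in B(\mu_j):\ d(f^nz,\Lambda_j)\to0\}.$$
A \emph{$u$-curve} is a map $\gamma$ from a nontrivial compact interval to $\TT^3$ which has a lift $r\mapsto(u_0+r,w(r))$ with $w$ a $K$-Lipschitz function. Unstable arcs and segments parallel to $e_u$ are examples. By (N1) and the choice of $K$, if $\gamma$ is a $u$-curve then so is its \emph{iterate} $r\mapsto f(\gamma(r/\ell))$. We set
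$$m_j(\gamma)=\operatorname{Leb}\{r:\ \gamma(r)\in B_j\}.$$
Passing to the iterate multiplies $m_j$ by exactly $\ell$.

\section{Dynamics near one annulus}\label{s.annulus}

Let $C=(-3,3)\times S^1$. The annulus in question is $\{0\}\times C\subset Q_3\times S^1$.

\begin{lema}\label{cross}
Every $u$-curve has a forward iterate which meets $\{0\}\times C$ at an interior parameter.
\end{lema}

\begin{proof}
The $u$-coordinates of $\Gamma$ are dense, so some lift of the curve meets the invariant plane $\{u=0\}\subset\RR^3$ at an interior parameter. The map $V$ does not change the coordinate $s$. By \eqref{eq:psi}, $G$ replaces it by a number of modulus at most $(|s|+3)/\lambda$. Along the orbit of the intersection point we get $\limsup|s|\le3/(\lambda-1)<3$.
\end{proof}

On $[-1/\ell,1/\ell]\times(-3,3)$ we have $a=\frac12$ and $b=0$. Since $\chi=1$ on $[-1,1]$, it follows that $f(u,w)=(\ell u,F(w))$ for $|u|\le1/\ell$ and $w\in C$. Here $F:C\to C$ is given by
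\begin{gather*}
F(s,t)=\big(h_{\tau(t)}^N(s),\ \tau(t)\big),\\
\tau(t)=t+\frac{\sin(2\pi t)}{4\pi},\qquad h_t(s)=\cos^2(\pi t)\,h(s)+\sin^2(\pi t)\,\frac s\lambda .
\end{gather*}
By induction,
\begin{equation}\label{eq:product}
f^n(\ell^{-n}r,w)=(r,F^n(w))\qquad\text{for } |r|\le1,\ w\in C,\ n\ge0 .
\end{equation}
Consider the finite subsets of $C$
$$P_0=\{(0,t):\ 2t\in\ZZ\},\qquad P_1=\{(\pm1,t):\ t\in\ZZ\}.$$

\begin{lema}\label{limit}
The forward $F$-orbit of any $(s,t)\in C$ converges to a point of $P_0\cup P_1$. If $t\notin\ZZ$, the limit belongs to $P_0$.
\end{lema}

\begin{proof}
If $t\in\ZZ$, then $F^n(s,t)=(h^{nN}(s),t)$, and $h^{nN}(s)$ converges to $-1$, $0$ or $1$. If $i<t<i+1$ with $i\in\ZZ$, then $\tau^n(t)\to i+\frac12$. For $t'$ near $i+\frac12$, the map $h_{t'}$ fixes $0$ and has derivative in $(0,\frac12)$. So the orbit converges to $(0,i+\frac12)$.
\end{proof}

For $p\in C$ let $J_p$ be the straight $u$-curve $J_p(r)=(r,p)$, $|r|\le1$. The next lemma is where the staircase is used.

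\begin{lema}\label{stairs}
If $p\in P_0$, then $m_j(J_p)>0$ for every $j$. If $p\in P_1$, then $m_j(J_p)>0$ for some $j$.
\end{lema}

\begin{proof}
Suppose that $x\in D$, $2t\in\ZZ$ and $t+b(x)\equiv j \pmod k$. Then $V(x,t)=(x,j)$. The forward $g$-orbit of $x$ never returns to $D$, so \eqref{eq:level} gives $f^n(x,t)=(g^{nN}x,j)$ for all $n\ge1$. Hence $(x,t)\in B_j$ as soon as $x$ satisfies $(*)$.

Let $p=(s,t)$. By Proposition \ref{measure}, it follows that $m_j(J_p)>0$ whenever $t+b\equiv j\pmod k$ on a nontrivial subinterval of $[\frac12,1]\times\{s\}$. If $p\in P_0$, then (V2) provides such an interval for every $j$. If $p\in P_1$, then $b$ vanishes on the whole segment, and we take $j=t$.
\end{proof}

\section{Density and full measure of the basins}\label{s.basins}

A \emph{$cs$-plane} is a plane $\{u=\text{const}\}$ in $\RR^3$. We also write $B_j$ for the preimage of $B_j$ in $\RR^3$.

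\begin{lema}\label{open}
The set $B_j$ meets every $cs$-plane in a relatively open set.
\end{lema}

\begin{proof}
Write $\int\rho\,d\mu_j=-3\eta<0$. Choose $\delta>0$ such that the values of $\rho$ at points within distance $\delta$ differ by at most $\eta$. Let $z\in B_j$ and $S_n=\sum_{i<n}\rho(f^iz)$. Since $S_n/n\to-3\eta$, there is $c$ with $S_n\le c-2\eta n$ for all $n\ge0$. In the $cs$-plane of $f^nz$, let $\Delta_n$ be the disk with center $f^nz$ and radius
$$\delta_n=\delta\,e^{S_n+\eta n-c}\le\delta e^{-\eta n}.$$
On $\Delta_n$ we have $\|Df|_{E^{cs}}\|\le e^{\rho(f^nz)+\eta}=\delta_{n+1}/\delta_n$, so $f(\Delta_n)\subset\Delta_{n+1}$. Every orbit starting in $\Delta_0$ is thus asymptotic to that of $z$, and $\Delta_0\subset B_j$.
\end{proof}

Let $\cU$ be the space of $u$-curves defined on $[-1,1]$, with the uniform topology. It is compact by the Arzel\`a--Ascoli theorem.

\begin{lema}\label{lsc}
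Each $m_j$ is lower semicontinuous on $\cU$.
\end{lema}

\begin{proof}
Let $\gamma_n\to\gamma$, and choose convergent lifts. There are numbers $\varepsilon_n\to0$ such that $\gamma_n(r+\varepsilon_n)$ lies in the $cs$-plane of $\gamma(r)$ whenever both are defined. Suppose that $|r|<1$ and $\gamma(r)\in B_j$. Since $\gamma_n(r+\varepsilon_n)\to\gamma(r)$, Lemma \ref{open} gives $\gamma_n(r+\varepsilon_n)\in B_j$ for all large $n$. By Fatou's lemma, $m_j(\gamma)\le\liminf m_j(\gamma_n)$.
\end{proof}

\begin{prop}\label{key}
Every $u$-curve $\gamma$ has $m_j(\gamma)>0$ for some $j$. If $\gamma$ meets $\{0\}\times C$ at an interior parameter and at a non-integer height, then $m_j(\gamma)>0$ for every $j$.
\end{prop}

\begin{proof}
By Lemma \ref{cross}, we may assume in both cases that $\gamma$ meets $\{0\}\times C$ at an interior parameter. After translating the parameter, $\gamma(r)=(r,w(r))$ with $w(r)\in C$ for $r$ near $0$. Let $p=\lim F^n(w(0))$, which exists by Lemma \ref{limit}. For large $n$ and $|r|\le1$, formula \eqref{eq:product} gives
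$$\gamma_n(r):=f^n\big(\gamma(\ell^{-n}r)\big)=\big(r,\ F^n(w(\ell^{-n}r))\big).$$
By (N1), $F$ is $\ell/2$-Lipschitz, so
$$d\big(F^n(w(\ell^{-n}r)),F^n(w(0))\big)\le(\ell/2)^n\,K\ell^{-n}=2^{-n}K .$$
Therefore $\gamma_n\to J_p$ in $\cU$. If $m_j(J_p)>0$, then $m_j(\gamma_n)>0$ for large $n$ by Lemma \ref{lsc}, and hence $m_j(\gamma)>0$. Both assertions now follow from Lemmas \ref{limit} and \ref{stairs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Partial hyperbolicity is Proposition \ref{PH}.

\smallskip
(i) Let $B=B_1\cup\dots\cup B_k$. The function $m_1+\dots+m_k$ is positive and lower semicontinuous on the compact space $\cU$, so it is bounded below by some $c>0$. Let $\gamma$ be any $u$-curve and $r_0$ an interior parameter. For large $n$, the curve $r\mapsto f^n(\gamma(r_0+\ell^{-n}r))$, $|r|\le1$, belongs to $\cU$. As $B$ is invariant, $\gamma^{-1}(B)$ fills a proportion at least $c/2$ of the interval $[r_0-\ell^{-n},r_0+\ell^{-n}]$. So no interior parameter is a density point of the complement of $\gamma^{-1}(B)$. By Lebesgue's density theorem,
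\begin{equation}\label{eq:full}
\text{almost every point of every $u$-curve lies in } B .
\end{equation}
Applying this to the segments parallel to $e_u$ and using Fubini's theorem, we find that $B$ has full volume.

\smallskip
(ii) Let $U$ be open and nonempty. It contains a $u$-curve, so some $f^n(U)$ meets $\{0\}\times C$ by Lemma \ref{cross}. Being open, $f^n(U)$ contains a box $[-\varepsilon,\varepsilon]\times W$, where $W\subset C$ is a nonempty open set with no point of integer height. By Proposition \ref{key}, each segment $[-\varepsilon,\varepsilon]\times\{w\}$ of this box meets each $B_j$ in positive length. By Fubini's theorem $f^n(U)\cap B_j$ has positive volume, and so does $U\cap B_j$.

In particular each $\mu_j$ is an SRB measure. Distinct measures have disjoint basins, so by (i) there is no other.

\smallskip
(iii) The sets $\Lambda_j$ are pairwise disjoint, and they are strongly partially hyperbolic by Proposition \ref{SPH}. By Proposition \ref{gibbs}, $\mu_j$ is a Gibbs-u-state and $\Lambda_j$ is a union of unstable leaves. For $z\in B_j$,
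$$\limsup_{n\to\infty}\frac1n\log\|Df^n|_{E^{cs}(z)}\|\le\lim_{n\to\infty}\frac1n\sum_{i<n}\rho(f^iz)=\int\rho\,d\mu_j<0 .$$
By \eqref{eq:full}, inequality \eqref{eq:mc} thus holds almost everywhere on every unstable arc. So each $\Lambda_j$, and indeed all of $\TT^3$, is mostly contracting.

Finally, if $z\in B_j$ then $\omega(z)$ lies in $\Lambda_j$ and contains the support of $\mu_j$, so $\omega(z)=\Lambda_j$. Hence $\Lambda_j$ attracts a set of positive volume, while a proper compact subset of $\Lambda_j$ attracts no point of the full volume set $B$. So $\Lambda_j$ is a minimal Milnor attractor.
\end{proof}

\section{Final comments}

The number $k$ enters only through the length of the circle, the number of steps of the staircase $b$, and the choice of $N$. No divisibility condition on $k$ arises, and only one fixed point of $A$ is used.

At the fixed points $(0,0,j)$ the derivative of $f$ is diagonal, with entries $\ell$, $h'(0)^N$ and $\frac32$. These points are sources, so our diffeomorphism is neither transitive nor volume hyperbolic. For examples with these additional properties we refer to \cite{BP}.

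\end{document}
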